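\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title[Configurations of limit cycles]{Averaging theory and the least degree needed to realize every configuration of limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\bf Abstract.}
Hilbert's 16th problem asks for the number and the relative position of the limit cycles of planar polynomial differential systems. Let $D(N)$ be the least degree in which every configuration of $N$ disjoint closed curves occurs, up to homeomorphism, as the full set of periodic orbits of such a system. The known upper bounds for $D(N)$ are linear in $N$. We prove that $D(N)\le 2\lceil\sqrt N\,\rceil+1$ for all $N$, and that $D(N)$ is asymptotic to $\sqrt{2N}$. Thus in degree $n$ the relative position of $(1/2-o(1))n^2$ limit cycles is subject to no restriction, and the constant $1/2$ is optimal. The limit cycles are hyperbolic and are obtained by first order averaging.

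\smallskip

\noindent{\bf Mathematics Subject Classification (2020)} 34C07 $\cdot$ 34C05 $\cdot$ 34C29 $\cdot$ 14P25

\section{Introduction and statement of the main results}

Both parts of Hilbert's 16th problem \cite{Hi} ask about number and position, the first for the ovals of a real algebraic curve and the second for the limit cycles of a polynomial differential system. For curves the position is strongly restricted. A curve of degree $n$ may have about $n^2/2$ ovals, but by B\'ezout's theorem no nest is deeper than $n/2$.

\smallskip

For limit cycles most of the work concerns the number. The averaging theory produces a limit cycle from each simple zero of an averaged function; see Llibre, Novaes and Rodrigues \cite{LNR} for a version at any order which also covers discontinuous systems. The lower bound of order $n^2\log n$ of Christopher and Lloyd \cite{CL} has recently been raised by Liu, Qin and Sun \cite{LQS}, and then to order $n^4$ by Lundberg \cite{Lu}. A proof that the number is bounded in each degree has been announced in \cite{OA}. The systems giving these lower bounds have their limit cycles in very particular positions.

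\smallskip

This paper concerns the position. We determine, asymptotically, how many limit cycles can be placed in an arbitrary position in degree $n$.

\subsection{Background on configurations of limit cycles}

A {\it configuration} is a finite set of pairwise disjoint simple closed curves in $\R^2$. One of its curves is {\it primary} if it surrounds no other. Two configurations are {\it equivalent} if a homeomorphism of the plane maps one to the other, which happens exactly when their curves are nested in the same way. A differential system {\it realizes} a configuration if the set of all its periodic orbits is equivalent to it. We denote by $D(N)$ the least $n$ such that every configuration of $N$ curves is realized by a polynomial system of degree at most $n$.

\smallskip

Schecter and Singer \cite{SS} and Sverdlove \cite{Sv} showed that every configuration is realized by some polynomial system. Llibre and Rodr\'iguez \cite{LR} gave an explicit system, with algebraic limit cycles, of degree at most $2(N+r)-1$, where $r$ is the number of primary curves. Hence $D(N)\le 4N-1$. Realizations by Li\'enard equations are studied in \cite{CDP}, and realizations with prescribed periods, multiplicities and stabilities in \cite{MP}. As far as we know, no bound for $D(N)$ which is sublinear in $N$ has been obtained.

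\smallskip

Better degrees are known for special configurations. The ovals of a nonsingular algebraic curve of degree $n$ are the limit cycles of a system of degree $n$, see Christopher \cite{Ch} and the earlier work of Winkel \cite{Wi}. Ilyashenko showed that limit cycles of a system of degree $n$ can be produced near any $n(n+1)/2-1$ ovals in a period annulus of a generic Hamiltonian of degree $n+1$, see \cite{Il}. The first result inherits the restrictions on algebraic curves. The second does not exclude further limit cycles.

\subsection{A class of perturbed Hamiltonian systems}

We shall work with systems
\begin{equation}\label{sys}
(\dot x,\dot y)=(-H_y,H_x)+\e\,Y(x,y),
\end{equation}
in which
\begin{equation}\label{class}
H=T_{2m}(x)+T_{2m}(y)+\ka K(x,y),\qquad Y=H\,A-\ka V,\qquad 0<\e\ll\ka\ll1 .
\end{equation}
Here $T_{2m}$ is the Chebyshev polynomial, $K$ is a polynomial, and $A$ and $V$ are vector fields. The curve $T_{2m}(x)+T_{2m}(y)=0$ cuts the plane into about $2m^2$ cells, arranged as on a chessboard. The polynomial $K$ smooths the nodes of this curve independently, as in Brusotti's method \cite{Br}, so that an oval of $H$ at the level $\ka\ell$ surrounds, approximately, a union of cells. Multiplying a perturbation by the equation of a curve is the device of \cite{Wi,Ch}, and by itself the term $HA$ would select the ovals at level zero. With the term $\ka V$ added, an oval is selected when $\ell$ is the quotient of the fluxes of $V$ and $A$ through it. This allows us to take the limit cycles from many different levels.

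\subsection{Main results}

\begin{theorem}\label{thA}
Every configuration of $N\ge1$ curves is realized by a polynomial system of degree at most $2\lceil\sqrt N\,\rceil+1$ whose limit cycles are hyperbolic.
\end{theorem}

The proof of Theorem \ref{thA} uses only the black cells of the chessboard. Using both colours we reach the optimal constant.

\begin{theorem}\label{thB}
For every $\eta>0$ there exists $N_0$ such that every configuration of $N\ge N_0$ curves is realized by a polynomial system of degree at most $(1+\eta)\sqrt{2N}$ whose limit cycles are hyperbolic. On the other hand, a configuration realized in degree $n$ has at most $n(n+1)/2$ primary curves. Consequently
\[
\lim_{N\to\infty}\frac{D(N)}{\sqrt{2N}}=1 .
\]
\end{theorem}

So for each $\eta>0$ and all large $n$, every configuration with at most $(1/2-\eta)n^2$ curves is realized in degree at most $n$. The bound for the primary curves is a classical count of indices. The content of Theorem \ref{thB} is that, to leading order, no other obstruction appears before it.

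\smallskip

In both theorems the realization persists under small changes of the coefficients which keep the degree. We do not claim that the limit cycles are algebraic, and we do not prescribe their stabilities. Their orientations cannot be prescribed in these degrees, see subsection \ref{orient}. The exact value of $D(N)$ remains open.

\smallskip

In section \ref{sec2} we compute the averaged function of \eqref{sys}--\eqref{class} and reduce the determination of all periodic orbits to a finite problem on the chessboard. In section \ref{sec3} we solve that problem and prove Theorems \ref{thA} and \ref{thB}. Section \ref{sec4} contains three examples.

\section{The averaged function}\label{sec2}

\subsection{Averaging in the whole plane}

In this subsection $Y$ is any smooth vector field, and $H$ is any polynomial which tends to $+\infty$ at infinity and has only nondegenerate critical points. An {\it oval} is a connected component of a level set of $H$ containing no critical point. For a bounded open set $\Omega$ we put
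\[
f(\Omega)=\iint_\Omega \dv Y\,dx\,dy .
\]
Near an oval we can use as coordinates $h=H$ and an angle $\theta$, and \eqref{sys} takes the standard form $dh/d\theta=\e F(\theta,h)+O(\e^2)$. By Green's formula its first order averaged function is the Poincar\'e--Pontryagin integral
\[
\oint_{H=h} Y\cdot\nabla H\,dt=\pm f(\Omega_h),
\]
where $\Omega_h$ is the interior of the oval at level $h$. To realize a configuration we must also exclude all other periodic orbits. For this we assume:
\begin{itemize}
\item[(H1)] $Y\cdot\nabla H>0$ outside a closed disc $\Delta$.
\item[(H2)] $\dv Y\ne0$ at the local extrema of $H$.
\item[(H3)] If $h$ is the value of $H$ at a saddle, and $\Omega$ is a nonempty union of bounded components of $\{H\neq h\}$, then $f(\Omega)\ne0$.
\item[(H4)] Only finitely many ovals $\gamma_1,\dots,\gamma_N$ have an interior on which $f$ vanishes, and each of them is a simple zero of $h\mapsto f(\Omega_h)$.
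\end{itemize}

\begin{proposition}\label{global}
Assume {\rm(H1)--(H4)}. For all small $\e>0$ the periodic orbits of \eqref{sys} are exactly $N$ hyperbolic limit cycles, one close to each $\gamma_i$. The same holds, uniformly in $\e$, for all vector fields which satisfy {\rm(H1)} with the same $\Delta$ and are sufficiently $C^1$-close to $Y$ on a large disc.
\end{proposition}

\begin{proof}
Near an oval, the displacement function divided by $\e$ converges in $C^1$ to the averaged function. So a small annular neighbourhood of $\gamma_i$ contains exactly one periodic orbit, and this orbit is hyperbolic. Suppose that there are further periodic orbits $\Gamma_k$, for sequences $\e_k\to0$ and $Y_k\to Y$. By (H1) the maximum of $H$ on $\Gamma_k$ is attained in $\Delta$, so these orbits stay in a compact set. We may assume that they converge in the Hausdorff metric to a compact connected set $\Gamma$.

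If $\Gamma$ meets an oval $\gamma$, then for large $k$ the orbit $\Gamma_k$ follows $\gamma$ for one turn. A periodic orbit crosses a transversal segment only once, so $\Gamma=\gamma$ and the averaged function vanishes at $\gamma$. Then $\Gamma_k$ is one of the orbits already found, a contradiction.

Hence $\Gamma$ lies in a component of a level set $\{H=h\}$ which contains a critical point. Let $\Omega_k$ be the interior of $\Gamma_k$. Green's formula gives
\begin{equation}\label{green}
\iint_{\Omega_k}\dv Y_k\,dx\,dy=0 .
\end{equation}
If $\Gamma$ is a local extremum this contradicts (H2). Otherwise $h$ is a saddle value and $\Gamma$ contains no extremum. Along a subsequence, $\Omega_k$ converges in measure to a union $\Omega$ of bounded components of $\{H\ne h\}$. This union is not empty, because $\Omega_k$ contains a singular point of index $1$, and such a point is close to an extremum of $H$. Now \eqref{green} contradicts (H3).
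\end{proof}

\subsection{The Chebyshev chessboard}

Fix $m\ge1$ and put $d=2m$ and $H_0=T_d(x)+T_d(y)$. In the square $[-1,1]^2$ we use the coordinates $(a,b)\in[0,m]^2$ given by $x=\cos(\pi a/m)$, $y=\cos(\pi b/m)$. Then
\[
H_0=\cos2\pi a+\cos2\pi b ,
\]
and $H_0>0$ outside the square. The $(d-1)^2$ critical points of $H_0$ are nondegenerate and lie in the open square. The minima are the $m^2$ points with $a,b\in\mathbb Z+\frac12$, which we call {\it black vertices}. The maxima are the points with $a,b\in\mathbb Z$. These points, together with the point $\infty$ of the sphere $\R^2\cup\{\infty\}$, are the {\it white vertices}.

The components of $\{H_0\neq0\}$ are called {\it cells}, and there is one for each vertex. The cell of a finite vertex $(a_0,b_0)$ is $|a-a_0|+|b-b_0|<\frac12$. Joining neighbouring black vertices by horizontal and vertical segments we get the {\it black graph}, an $m\times m$ grid. Its dual on the sphere is the {\it white graph}, whose edges between finite vertices are also drawn as segments. Each black edge crosses one white edge. The crossing points are the saddles of $H_0$, that is, the nodes of the curve $H_0=0$.

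\begin{lemma}\label{interp}
There is a polynomial of degree at most $d-2$ with arbitrarily prescribed values at the saddles of $H_0$. There is also one with arbitrarily prescribed integrals over the bounded cells.
\end{lemma}

\begin{proof}
Write $x=\cos\phi$, $y=\cos\psi$. For $1\le r,s\le d-1$ the function
\[
P_{rs}=\frac{\sin r\phi\,\sin s\psi}{\sin\phi\,\sin\psi}
\]
is a polynomial in $(x,y)$ of degree $r+s-2$. The critical points of $H_0$ are $(\phi,\psi)=(\pi i/d,\pi j/d)$ with $1\le i,j\le d-1$, the saddles being those with $i+j$ odd. The functions $S_{rs}(i,j)=\sin(\pi ri/d)\sin(\pi sj/d)$ are a basis of the functions on this grid, and $S_{d-r,d-s}=(-1)^{i+j}S_{rs}$. So those with $r+s\le d$ span the functions on the saddles, and also the functions on the extrema. This proves the first statement.

By symmetry, the integral of $P_{rs}\,dx\,dy$ over the cell of the extremum $(i,j)$ equals $c_{rs}S_{rs}(i,j)$, where
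\begin{align*}
c_{rs}&=\iint_{|\alpha|+|\beta|<\pi/d}\cos r\alpha\,\cos s\beta\,d\alpha\,d\beta\\
&=\frac12\int_{-\pi/d}^{\pi/d}\cos\frac{(r+s)u}2\,du\int_{-\pi/d}^{\pi/d}\cos\frac{(r-s)v}2\,dv .
\end{align*}
This number is positive for $r+s\le d$, and the second statement follows.
\end{proof}

\subsection{Reduction to a finite problem}

Let $\la$ be a real function on the saddles of $H_0$. We regard it also as a function on the edges of both graphs. Let $E$ be the finite set consisting of $0$ and the values of $\la$. Choose by Lemma \ref{interp} a polynomial $K$ equal to $\la$ at the saddles, and put $H=H_0+\ka K$. For small $\ka>0$ the critical points of $H$ are nondegenerate and close to those of $H_0$, and the saddle values are $\ka\la+O(\ka^2)$.

Let $J$ be a component of $\R\setminus E$, and let $\ell$ vary in a compact subset of $J$. For small $\ka$ the curve $H=\ka\ell$ is obtained from $H_0=0$ by smoothing every node. The two black cells at a node become joined if $\la<\ell$ there, and the two white cells if $\la>\ell$. So $\{H\le\ka\ell\}$ is a thickening of the graph formed by all black vertices and the black edges with $\la<\ell$. The ovals at this level therefore correspond to the pairs $(G,\Phi)$, where $G$ is a connected component of this graph and $\Phi$ is a {\it face} of $G$, that is, a component of its complement in the sphere. The oval separates the vertices lying in $\Phi$, of either colour, from the remaining ones. We call this partition of the vertices a {\it cut over $J$}, and denote it by either of its two parts. The same cuts are obtained from the white vertices and the white edges with $\la>\ell$.

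\smallskip

By {\it weights} we mean two real functions $\mu,\nu$ on the vertices, each with sum zero, such that $\mu(\infty)<0$ and, for each finite vertex $v$, the number $\mu(v)$ is either the area of the cell of $v$ in the $(x,y)$-plane or is negative. In the second case $v$ is called {\it exceptional}. We extend $\mu$ and $\nu$ additively to sets of vertices. When $\mu(Z)\ne0$, the {\it mean} of the set $Z$ is
\[
\mean Z=\nu(Z)/\mu(Z).
\]
A set and its complement have the same mean. We say that $(\la,\mu,\nu)$ is {\it nondegenerate} if, for each $J$ and each cut $Z$ over $J$, we have $\mu(Z)\ne0$ and $\mean Z$ is not an endpoint of $J$. A cut $Z$ is {\it active} if it is a cut over an interval $J$ which contains $\mean Z$.

\begin{proposition}\label{finite}
Let $(\la,\mu,\nu)$ be nondegenerate, with $q$ exceptional vertices. Then there is a polynomial system of degree $2m+1+2q$ whose periodic orbits are hyperbolic limit cycles, one for each active cut $Z$, separating $Z$ from the other vertices. The same holds for all nearby systems of that degree.
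\end{proposition}

\begin{proof}
Small changes of the weights affect neither the nondegeneracy nor the active cuts. Changing $\mu$ slightly at the exceptional vertices and at $\infty$, we may assume that $\mu(Z)\neq0$ for every nonempty set $Z$ of finite vertices. For $v$ exceptional let $c_v<0$ be $\mu(v)$ minus the area of its cell. With $p=(x,y)$ and a small $\rho>0$ we define
\[
A=\frac p2+\sum_v\frac{c_v}{2\pi}\,\frac{p-v}{|p-v|^2+\rho},
\quad\text{so that}\quad
\dv A=1+\sum_v\frac{c_v\,\rho}{\pi(|p-v|^2+\rho)^2},
\]
the sums being over the exceptional vertices. As $\rho\to0$, the integrals of $\dv A$ over the bounded cells tend to the values of $\mu$.

\begin{claim}\label{cl1}
For small $\rho$, the function $\dv A$ does not vanish at the extrema of $H_0$, and has nonzero integral over the interior of every oval of $H_0$ at a nonzero level.
\end{claim}

Indeed, $\dv A$ is negative at the exceptional vertices and positive outside their cells. This settles the extrema, and the ovals in the other bounded cells. An oval in the unbounded cell surrounds all bounded cells, so the integral is at least $-\mu(\infty)-o(1)>0$. Now let the oval lie in the cell of an exceptional vertex $v$, at distance $s$ from $v$. Its interior has area at most $Cs^2$, with $C$ independent of $s$, so the integral is at most $Cs^2+c_vs^2/(s^2+\rho)$. This is negative if $s\le s_0$ and $\rho\le s_0$, for a suitable $s_0>0$. If $s\ge s_0$ the integral is at most $\mu(v)+o(1)<0$. This proves Claim \ref{cl1}.

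\smallskip

Fix such a $\rho$, and replace the values of $\mu$ at the finite vertices by the integrals of $\dv A$ over their cells. Then change $\nu$ slightly so that
\begin{equation}\label{generic}
\mean Z\notin E\quad\text{for every nonempty set $Z$ of finite vertices.}
\end{equation}
In both steps the value at $\infty$ is adjusted to keep the sum zero. By Lemma \ref{interp} there is a polynomial vector field $V$ of degree at most $d-1$ such that $\dv V$ has integral $\nu(v)$ over the cell of each finite vertex $v$. Put $Y=HA-\ka V$.

\begin{claim}\label{cl2}
For small $\ka>0$ the hypotheses {\rm(H1)--(H4)} hold, and the ovals in {\rm(H4)} correspond to the active cuts.
\end{claim}

The leading term of $Y\cdot\nabla H$ at infinity is a positive multiple of $(x^d+y^d)^2$. This gives (H1), with $\Delta$ independent of $\ka\le1$. At an extremum of $H$ we have $\dv Y=H\dv A+O(\ka)$, and $|H|$ is close to $2$, so (H2) follows from Claim \ref{cl1}. If $H=h$ on the boundary of $\Omega$, Green's formula gives
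\begin{equation}\label{key}
f(\Omega)=h\iint_\Omega\dv A\,dx\,dy-\ka\iint_\Omega\dv V\,dx\,dy .
\end{equation}

Let $Z$ be a cut over $J$ with $\mean Z\in J$ and $\infty\notin Z$. Let $J'\subset J$ be a compact interval with $\mean Z$ in its interior. For $\ell\in J'$ let $\Omega_{\ka\ell}$ be the interior of the corresponding oval. As $\ka\to0$ it converges in measure to the union of the cells of $Z$, so
\[
\ka^{-1}f(\Omega_{\ka\ell})\longrightarrow \ell\,\mu(Z)-\nu(Z).
\]
The convergence holds in $C^1(J')$. In fact the derivative of the left hand side is
\[
\iint_{\Omega_{\ka\ell}}\dv A\,dx\,dy\ \pm\ \ka\oint(\ell\dv A-\dv V)\,dt ,
\]
and the period of the oval is $O(|\log\ka|)$, because its level differs from every saddle value by at least a constant times $\ka$. Hence there is exactly one zero in $J'$, and it is simple.

Suppose now that for a sequence $\ka\to0$ we have $f(\Omega)=0$, where $\Omega$ is the interior of some other oval at a level $h$, or a set as in (H3). An oval with $f=0$ meets $\Delta$ by (H1). So the sets $\Omega$ are uniformly bounded, and we may assume that $h\to h_0$.

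If $h_0\ne0$, then $\Omega$ is the interior of an oval, which along a subsequence tends to an oval or to an extremum of $H_0$. Dividing \eqref{key} by the area of $\Omega$ and passing to the limit, we contradict Claim \ref{cl1}.

If $h_0=0$, then along a subsequence $\Omega$ converges in measure to the union of the cells of a set $Z$ of finite vertices. This set is not empty, since $\Omega$ contains an extremum of $H$. By \eqref{key} we have $h/\ka\to\mean Z$, and by \eqref{generic} this number lies in one of the intervals $J$. So $h$ is not a saddle value, $\Omega$ is the interior of an oval, and $Z$ is a cut over $J$. Then $Z$ is active and $\Omega$ is the zero found above. This contradiction proves Claim \ref{cl2}.

\smallskip

We now fix $\ka$, apply Proposition \ref{global}, and fix a small $\e$. Multiplying \eqref{sys} by the positive polynomial $Q=\prod_v(|p-v|^2+\rho)$ we obtain a polynomial system of degree $d+1+2q$ with the same orbits. Adding to it a vector field $W$ of at most this degree amounts to replacing $Y$ by $Y+W/(\e Q)$. If the coefficients of $W$ are small then (H1) is preserved, and the last statement of Proposition \ref{global} applies.
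\end{proof}

\section{Proof of the main results}\label{sec3}

The {\it tree} $\CT$ of a configuration has one node for each component of the complement of the curves, and one edge for each curve, joining the two adjacent components. (From now on we speak of nodes for trees and of vertices for the chessboard.) We shall recognize a configuration through the following remark. If disjoint simple closed curves surround distinct nonempty subsets of a given finite set, then the curves are nested exactly as these subsets are.

\subsection{Wires}

Take a simple arc on the sphere, possibly reduced to a point, and finitely many disjoint closed topological discs, each of which meets the arc in a diameter. Replace each of these diameters by the boundary of its disc. We call the resulting set a {\it wire}, and the open discs its {\it pockets}.

A {\it black} or {\it white lattice wire} is a wire which is a subgraph of the graph of that colour and does not pass through $\infty$. Its pockets may contain $\infty$, as well as other wires. We identify a pocket with the set of vertices in it. If we remove some edges which do not lie on the boundary of a pocket, called {\it links}, the wire falls into {\it beads}, ordered along the arc.

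We say that the wire {\it carries} a rooted tree if its beads are labelled by the edges of the tree in depth-first order, so that each edge is followed immediately by its descendants. Let $|e|\ge1$ be the depth of the edge $e$, the edges at the root having depth $1$. Let $B_e$ be the set of vertices on the bead $e$ or in its pockets, and let $Z_e$ be the union of the sets $B_{e'}$ over $e$ and its descendants. Finally, put $\sigma=1$ for black vertices and wires, and $\sigma=-1$ for white ones.

\begin{lemma}\label{wires}
Consider disjoint lattice wires, each carrying a rooted tree, and weights such that:
\begin{itemize}
\item[(a)] $\mu$ is positive on each vertex of a wire and on each pocket;
\item[(b)] $\mean{Z_e}=-\sigma|e|$ for each bead $e$ of a wire of sign $\sigma$;
\item[(c)] $\sigma\mean P>0$ for each pocket $P$ of a wire of sign $\sigma$, and $\sigma\mean v>0$ for each vertex $v$ of sign $\sigma$ which lies on no wire.
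\end{itemize}
Then there is $\la$ such that $(\la,\mu,\nu)$ is nondegenerate and its active cuts are exactly the sets $Z_e$.
\end{lemma}

\begin{proof}
Take $\Lambda$ greater than all the numbers $|e|+1$ and $|\mean v|$. On a wire of sign $\sigma$ put $\la=-\sigma(|e|-\frac12)$ on the link just before the bead $e$, and $\la=-\sigma\Lambda$ on the edges which are not links. At all the other saddles put $\la=0$. This is consistent because the wires are disjoint.

We list the cuts at a level $\ell<0$, $\ell\notin E$, using the black graph. The case $\ell>0$ is symmetric. Each black vertex lying on no wire gives a cut, whose mean is positive. If $\ell<-\Lambda$, the remaining cuts are the single vertices of the black wires, whose means exceed $-\Lambda$.

If $\ell>-\Lambda$, choose the integer $j\ge0$ with $-j-\frac12<\ell\le-j+\frac12$. Every bead of a black wire is then connected, and it is joined to the preceding bead exactly when its depth exceeds $j$. So the remaining cuts are:
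\begin{itemize}
\item the pockets of the black wires, whose means are positive;
\item the sets $Z_e$ with $|e|=j$, whose mean is $-j$;
\item the sets $B_e$ with $|e|<j$;
\item if $j=0$, for each black wire the union of its sets $Z_e$ with $|e|=1$, whose mean is $-1$.
\end{itemize}
The set $Z_e$ is the disjoint union of $B_e$ and of sets with mean $-|e|-1$, and $\mu$ is positive on all of them. Hence $\mean{B_e}\ge-|e|$, and in the third case this is at least $\ell+\frac12$. So a cut at the level $\ell$ has mean $\ell$ exactly when it is some $Z_e$ and $\ell=-|e|$. These integers do not belong to $E$. In all other cases the inequalities above remain strict as $\ell$ tends to an endpoint of its interval $J$, which gives the nondegeneracy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $m=\lceil\sqrt N\,\rceil$, and root $\CT$ at the unbounded component. Take a simple path through all the $m^2$ black vertices, and divide it into $N$ beads so that it carries $\CT$. Let $\mu$ be the area at every finite vertex. Choose $\nu$ on the path so that (b) holds, proceeding from the last bead to the first, and put $\nu=-1$ at the finite white vertices. The sum of $\nu$ over the finite vertices is negative, so $\mean\infty<0$ and (c) holds.

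Lemma \ref{wires} and Proposition \ref{finite}, with $q=0$, give a system of degree $2m+1$ with one hyperbolic limit cycle for each edge $e$ of $\CT$ and no other periodic orbit. The vertices surrounded by this cycle are those of $Z_e$. These sets are distinct, and are nested as the given curves are.
\end{proof}

\subsection{Two auxiliary lemmas}

For Theorem \ref{thB} almost every vertex, of either colour, has to be a bead. Black and white wires cannot cross, so we shall coil them together in pairs. The first lemma produces pairs of nearly equal length.

A {\it piece} of a tree is a subtree with at least one edge, written as the union of two subtrees which have exactly one node in common. These are its {\it halves}, and the common node is its {\it centre}. A half may be reduced to the centre. The {\it imbalance} of the piece is the absolute difference between the numbers of edges of its halves.

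\begin{lemma}\label{split}
For every $\delta>0$ there is $k$ such that the edges of any tree with $N$ edges can be partitioned into at most $k$ pieces whose imbalances add up to at most $\delta N+k$.
\end{lemma}

\begin{proof}
Let $t\ge1$ be an integer. From a rooted tree with at least $t$ edges one can split off a subtree with between $t/2$ and $t$ edges, leaving a subtree which contains the root. Indeed, take a node with at least $t/2$ edges below it, none of whose children has this property. Each branch at this node has at most $\lceil t/2\rceil$ edges, and we collect branches until there are at least $\lceil t/2\rceil$ edges.

Consider now a tree with $s\ge2$ edges. Splitting with $t=\lfloor s/2\rfloor$ gives two halves, the smaller having at least $s/5$ edges. So the imbalance is at most $3s/5$. Root the larger half at the centre, and split off from it a subtree, with $t$ equal to the imbalance. This at least halves the imbalance. Do so $j$ times, or until the imbalance is zero. We are left with a piece of imbalance at most $2^{-j}s$, and with at most $j$ trees which have at most $3s/5$ edges in all.

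Apply the same procedure to these trees, and so on for $j$ generations. The trees with one edge, and those which remain at the end, are taken as pieces with a trivial half. There are at most $k=(j+1)^j$ pieces, and their total imbalance is at most $\frac52\,2^{-j}N+(3/5)^jN+k$. It suffices to take $j$ large.
\end{proof}

A {\it picture} consists of finitely many disjoint wires on the sphere, each coloured black or white, and of $R\ge1$ disjoint closed annuli. We require that $\infty$ lies on no wire and in no annulus, and that each annulus meets the wires in exactly two arcs, one of each colour. These {\it crossing arcs} run from one boundary circle to the other and avoid the closures of the pockets. The {\it regions} of a picture are the components of the complement of its wires.

\begin{lemma}\label{coil}
Let a picture and $\delta\in(0,1)$ be given. For all large $m$ there is a homeomorphism of the sphere, fixing $\infty$, which takes the wires to lattice wires of the same colours, so that each crossing arc contains at least $(1-\delta)m^2/R$ vertices and each region contains at least two finite vertices of each colour.
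\end{lemma}

\begin{proof}
We work in the coordinates $(a,b)$. Represent each annulus by a core circle which crosses its two arcs once. Choose $R$ disjoint closed rectangles in the open unit square, with rational corners, each of area greater than $(1-\delta/2)/R$. After a homeomorphism we may assume that the wires and the cores lie in the open unit square, that they consist of horizontal and vertical segments with rational ends, and that the $i$-th rectangle meets them only in one segment of the $i$-th core, which joins two opposite sides.

Let $M$ be a large multiple of all the denominators, so that everything is drawn on the grid of mesh $1/M$. In each rectangle replace the segment by a zigzag through all but $O(M)$ of the grid points of the rectangle. The squares of side $1/M$ centred at the grid points of a core will be called {\it tiles}, and their union a {\it ribbon}. We fix $M$ so large that each ribbon has more than $1+(1-\delta/2)M^2/R$ tiles, that the ribbons are disjoint, and that each of them meets the wires only in two straight tiles, where it is crossed at a right angle.

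Let $w$ be the largest even integer not exceeding $m/M$, and dilate by the factor $Mw$. The tiles become squares of side $w$ in $(0,m)^2$, whose corners and centres are white vertices. The white wires are now subgraphs of the white graph. Translating the black wires by $(\frac12,\frac12)$ makes them subgraphs of the black graph. It remains to redraw the crossing arcs.

In a straight tile draw the segments parallel to the core at the distances $j/2$, $1\le j\le 2w-1$, from one side. In a corner tile draw the corresponding L-shaped lines. These lines fit together into $2w-1$ disjoint {\it rings} parallel to the core. The rings are alternately cycles of the black and of the white graph, and they contain every vertex interior to a tile.

Orient the core and choose a straight tile $\tau_0$ which is met by no wire. Identify it with $[0,w]^2$ so that ring $j$ runs to the right at height $j/2$. Inside $\tau_0$, let ring $j$ step up by one unit at the abscissa $w-j/2$ and continue as ring $j+2$, whenever that ring exists. Consecutive steps differ by the translation $(-\frac12,\frac12)$, so they are disjoint and have the right colours. The rings have now become two disjoint spirals, one of each colour.

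Let $\tau_1,\tau_2$ be the tiles crossed by wires, in the order in which they follow $\tau_0$. Discarding the first or the last ring if necessary, we may assume that the last ring has the colour of the wire at $\tau_1$, and the first ring has the colour of the wire at $\tau_2$. Erase the two old crossing arcs. On the side of the last ring, prolong the wire at $\tau_1$ to the last ring and the wire at $\tau_2$ to the last but one, and erase the parts of the spirals after these junctions. On the other side, prolong the wire at $\tau_2$ to the first ring and the wire at $\tau_1$ to the second, and erase the parts of the spirals before these junctions.

We obtain two disjoint arcs across the ribbon, with the same ends as the old ones. Two such pairs of arcs differ by a homeomorphism supported in the ribbon. Each new arc contains all the vertices of its colour in the ribbon, except for at most those in $\tau_0$ and $O(w)$ others. For large $m$ this is more than $(1-\delta)m^2/R$. Finally, each region contains a square of side proportional to $w$ outside the ribbons, which gives the last assertion.
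\end{proof}

\subsection{Proof of Theorem \ref{thB}}

Fix $\delta\in(0,1/4)$, take $k$ from Lemma \ref{split}, and put
\[
R=\left\lceil\frac{2k^2+2k}{\delta}\right\rceil,\qquad
m=\left\lceil\sqrt{\frac{N}{2(1-3\delta)}}\,\right\rceil,\qquad
L=\left\lceil\frac{(1-\delta)m^2}{R}\right\rceil .
\]
Partition $\CT$ into pieces as in Lemma \ref{split}. In each piece colour one half black and the other white, and root both at the centre. Order the pieces so that each one after the first meets the union of the preceding ones in exactly one node. Call a node {\it special} if it is a centre, belongs to several pieces, or is the unbounded component. There are at most $2k$ special nodes.

\smallskip

\noindent{\it Step 1: the picture.} List the edges of each half in depth-first order, and call an edge special if its end farther from the centre is a special node. The other edges form at most $2k+1$ runs of consecutive terms.

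For each piece take a sphere with two disjoint arcs along meridians, one black and one white, and with some parallel zones crossed by both arcs. Along the arc of each half we reserve, in the order of its list, $\lceil s/L\rceil$ zones for each run of length $s$, and a pocket outside the zones for each special edge. The regions of this sphere correspond to the special nodes of the piece: a pocket corresponds to the far end of its edge, and the remaining region to the centre.

A piece whose larger half has $s$ edges needs at most $s/L+2k+1$ zones. So the total number of zones needed is at most
\[
\frac{(1+\delta)N+k}{2L}+k(2k+1)\le\frac{(1+\delta)(1-3\delta)}{1-\delta}\,R+2k^2+2k\le R .
\]
We add unused zones so as to have exactly $R$.

Now glue the spheres in order. If a piece meets the preceding ones at the node $u$, we form the connected sum along small discs, disjoint from the zones, in the two regions corresponding to $u$. The result is a sphere with one region $\Phi_u$ for each special node $u$. We place $\infty$ outside the zones, in the region corresponding to the unbounded component. This is a picture with $R$ annuli.

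For a fixed $\delta$ only finitely many pictures arise, up to homeomorphism. So if $N$ is large enough in terms of $\delta$, Lemma \ref{coil} applies, and each crossing arc contains at least $L$ vertices. We can therefore choose one vertex for each nonspecial edge, in the right order along its wire, and cut each wire into beads, each containing exactly one chosen vertex or the boundary of exactly one pocket. The wires of trivial halves are erased. Each remaining wire now carries its half.

\smallskip

\noindent{\it Step 2: the weights.} Let $\mu$ be the area at the vertices of the wires. For each pocket $P$ of a wire of sign $\sigma$ we prescribe $\mu(P)=\tau$ and $\nu(P)=\sigma\tau$, where $\tau>0$ is so small that $2k\tau$ is less than the area of any cell. Then we choose $\nu$ on each wire so that (b) holds, from the last bead to the first.

We must check that the prescribed sums over the pockets can be attained. For each wire, prescribe the sums over its one face which is not a pocket by requiring that the totals over the sphere be zero. The value so prescribed for $\mu$ is negative. The wires and the regions, joined when they are adjacent, form a tree. To each region $\Phi$ assign the sum, over the adjacent wires, of the values prescribed for the face of that wire which contains $\Phi$. By induction from the leaves of this tree, every face of every wire then receives its prescribed values, and the totals are zero.

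The value of $\mu$ assigned to a region is at most $2k\tau$. Choose one vertex in the region, taking $\infty$ if it lies there, and let $\mu$ be the area at all the others. The value left for the chosen vertex is negative, as the definition of weights requires. Next give $\nu$ at the vertices of the region any values with the signs required in (c). The region contains a black and a white vertex with $\mu>0$, and by increasing $|\nu|$ at one of them we obtain the assigned sum.

So we have weights satisfying (a), (b) and (c), with fewer than $2k$ exceptional vertices. Lemma \ref{wires} and Proposition \ref{finite} give a polynomial system of degree at most $2m+4k$ whose periodic orbits are hyperbolic limit cycles $\gamma_e$, one for each edge $e$ of $\CT$, with $\gamma_e$ separating $Z_e$ from the other vertices.

\smallskip

\noindent{\it Step 3: the configuration.} For each node $u$ of $\CT$ we choose a vertex $p_u$. If $u$ is special we take it in $\Phi_u$, with $p_u=\infty$ for the unbounded component. Otherwise $u$ is the far end of exactly one edge, and we take $p_u$ on the bead of that edge.

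We claim that $p_u\in Z_e$ if and only if $e$ separates $u$ from the centre of the piece of $e$. If $u$ belongs to this piece, this is the definition of $Z_e$. If not, the part of $\CT$ containing $u$ is attached to the piece at a special node $u'$. By Step 1, the points $p_u$ and $p_{u'}$ lie in the same component of the complement of the wires of the piece, and the claim for $u$ follows from the claim for $u'$.

Hence $\gamma_e$ separates $p_u$ from $\infty$ exactly when the component $u$ lies inside the given curve $e$. So the system realizes the configuration. Its degree is at most $\sqrt{2N/(1-3\delta)}+4k+2$, where $k$ depends only on $\delta$. Since $\delta$ is arbitrary, the first statement of the theorem is proved.

\smallskip

\noindent{\it Step 4: the lower bound.} Let a system of degree at most $n$ have $r$ periodic orbits with disjoint interiors. Perturb it, in degree $n$, so that its singular points are nondegenerate and the homogeneous parts of degree $n$ of its two components are nonzero and have no common factor. The vector field still has index $1$ along each of the $r$ curves. Let $n_\pm$ be the number of singular points of index $\pm1$. Then $r\le n_+$, and $n_++n_-\le n^2$ by B\'ezout's theorem. Moreover $n_+-n_-$ is the index of the homogeneous part along a circle, which is at most $n$ because its first component has at most $2n$ zeros there. Therefore $r\le n(n+1)/2$.

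For the configuration in which all $N$ curves are primary this gives $D(N)>\sqrt{2N}-\frac12$, and the proof is complete. \qed

\section{Examples}\label{sec4}

We first write down one of the systems of Theorem \ref{thA}. Then we count configurations, and finally we show that the main results fail if the orientations are prescribed.

\subsection{A quintic system with exactly four nested limit cycles}

Take $m=2$. There is one black cell around each point $(\pm1/\sqrt2,\pm1/\sqrt2)$, of area $\sqrt2\pi/8$, and one bounded white cell, of twice this area. By the formula in the proof of Lemma \ref{interp}, the integrals of $y$ and $xy$ over the cell of $(1/\sqrt2,1/\sqrt2)$ are $1/3$ and $\pi/16$.

Number the black vertices by their quadrants, and let the $j$-th one be a bead of depth $j$. The function $\la$ takes the values $-\frac32,-\frac52,-\frac72$ on the three links and $0$ at the fourth saddle. Condition (b) gives the means $2,0,-2,-4$ to the black vertices, and we give the mean $-1$ to the white one. Adding $\frac17$ to all these means ensures \eqref{generic}. We obtain
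\[
H=T_4(x)+T_4(y)+\ka\Big(\frac{5\sqrt2}{4}\,x+\sqrt2\,y-\frac52\,x^2-5y^2\Big)
\]
and
\begin{align*}
\dot x&=-H_y+\e\Big(\frac{xH}{2}+\ka\Big(\frac67\,x-\frac{3\sqrt2\,\pi}{4}\,xy-\sqrt2\,x^2y\Big)\Big),\\
\dot y&=H_x+\e\,\frac{yH}{2}.
\end{align*}
For $0<\e\ll\ka\ll1$ this system has exactly four periodic orbits. They are nested hyperbolic limit cycles, surrounding one, two, three and four foci respectively.

\subsection{The number of configurations}

Equivalence classes of configurations of $N$ curves correspond to rooted trees with $N$ edges. Their number is $\alpha^{N+o(N)}$, where $\alpha=2.955\ldots$ is Otter's constant \cite{Ot}. By Theorem \ref{thB}, the systems of degree at most $n$ realize at least $\alpha^{(1/2-o(1))n^2}$ inequivalent configurations of hyperbolic limit cycles.

\subsection{A nest with alternating orientations}\label{orient}

Suppose that a system of degree $n$ has $N$ nested periodic orbits, described alternately clockwise and counterclockwise. Take a line, transversal to all of them, through a point inside the innermost one. On each of its two rays mark the first intersection with each orbit. The component of the vector field normal to the line has alternating signs at these $2N$ points, so $n\ge2N-1$. Thus for oriented configurations the degree must grow at least linearly with $N$.

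\end{document}
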